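\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Te}{\mathbb{T}}
\newcommand{\calD}{\mathscr{D}}
\newcommand{\calE}{\mathscr{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sinc}{sinc}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\title[Uniform boundedness of the interpolation basis]
{The basis functions of Fourier interpolation are uniformly bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Radchenko and Viazovska (2019) showed that every even Schwartz function $f$
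satisfies
\[
f(r)=\sum_{n\ge0}\big(f(\sqrt n)\,a_n(r)+\widehat f(\sqrt n)\,\widehat a_n(r)\big).
\]
The true size of the basis functions has remained open, the best uniform bound
being $n^{1/4}$ times a power of $\log n$. We prove that $a_n$ and
$\widehat a_n$ are bounded uniformly in $n$. More precisely, up to a uniform
error $\mathrm{O}(n^{-\delta})$, the function $a_n(r)$ is the cardinal sine of
$r^2-n$ and $\widehat a_n$ is zero, except for one fixed correction term when
$n$ is a square. We also lower the bound for their square integrals in the
variable $r^2$ from $n\log^2n$ to a power of $\log n$. The proof turns the
reflection algorithm for hyperbolic Fourier series into an exact formula for
the basis functions, and finds cancellation between the reflections.
\end{abstract}

\maketitle

\section{Overview}
The results are stated in Section \ref{sec:results}, where they are compared
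with earlier work. Our point of departure is the method by which Hedenmalm and
Montes-Rodr\'{\i}guez \cite{HM} construct hyperbolic Fourier series. They solve
a boundary value problem on the fundamental domain of the theta group, and
continue the solution to the upper half-plane by repeated reflection and
translation. This gives a formula with one term for each reflection and one
terminal term. In our setting, estimating these terms by their absolute values
leads to the known exponent $\frac14$.

We compute their Fourier coefficients instead (Section \ref{sec:reflection}).
The terminal term is a square-integrable automorphic function. The reflections
give an exponential sum over pairs of integers $(q,c)$, whose terms are those
of a Kloosterman sum to the modulus $c$ and also, by reciprocity, those of a
Sali\'e sum to the modulus $q$. In Section \ref{sec:mirrors} we use one
description or the other to save a power of $n$, unless both $q$ and $c$ are
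near $\sqrt n$. That range and the terminal term require cancellation between
different moduli, which is prepared in Section \ref{sec:prep}. The proofs are
completed in Section \ref{sec:proofs}.

\section{Some notation}
Points of the upper half-plane $\Hyp$ are written $\tau=u+\ii y$, and powers
are principal. We put $e(t)=\e^{2\pi\ii t}$ and $\sinc t=\sin(\pi t)/(\pi t)$.
The number of divisors of $c$ is $\sigma_0(c)$, and $1_\square$ is the
indicator of the perfect squares. A bar over an integer in a numerator means
its inverse modulo the denominator. The letters $A$ and $\delta$ denote
positive absolute constants which may change from line to line. The number
$\epsilon>0$ is arbitrary, and the constants implied by $\ll$ and $\mathrm O$
may depend on it.

\section{The size of the interpolation basis}
\label{sec:results}

\subsection{The interpolation formula}
Let $\widehat f(\xi)=\int_\R f(r)e(-r\xi)\,\dd r$. The following is proved in
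\cite{RV}.

\begin{thm}[Radchenko, Viazovska]
\label{thm:RV}
There are real even Schwartz functions $a_n$, $n\ge0$, with $\widehat a_0=a_0$,
such that every even Schwartz function $f$ satisfies
\begin{equation}
\label{eq:RV}
f(r)=\sum_{n\ge0}\big(f(\sqrt n)\,a_n(r)+\widehat f(\sqrt n)\,\widehat a_n(r)\big),
\qquad r\in\R.
\end{equation}
For integers $m\ge1$ we have $a_n(\sqrt m)=\delta_{m,n}$,
$\widehat a_n(\sqrt m)=0$, and $a_{m^2}(0)=-1$. Moreover,
$|a_n|+|\widehat a_n|\ll(1+n)^2$ on $\R$.
\end{thm}

We write $b_n^\pm=a_n\pm\widehat a_n$ for the associated eigenfunctions of the
Fourier transform.

\subsection{Uniform boundedness and asymptotics}
Since $a_n(\sqrt n)=1$ for $n\ge1$, the order of magnitude in our first result
is best possible.

\begin{thm}
\label{thm:bounded}
There is a constant $C$ such that
\[
|a_n(r)|+|\widehat a_n(r)|\le C,\qquad n\ge0,\quad r\in\R.
\]
\end{thm}

\begin{rem}
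Bondarenko, Radchenko, and Seip \cite{BRS} improved the bound $n^2$ to
$n^{1/4}$ times a power of $\log n$, and Ramos and Sousa \cite{RS} added decay
in $r$. Berghaus, Bondarenko, Radchenko, Seip, and Sun \cite{BBRSS} proved that
\begin{equation}
\label{eq:old}
b_n^+(r)\ll n^{1/4}(1+\log^2n)(1+|r|)^{-1/2},\qquad r^2\le n/8,
\end{equation}
and point out that they could not improve the uniform bound.
\end{rem}

Theorem \ref{thm:bounded} is an immediate consequence of an asymptotic formula.

\begin{thm}
\label{thm:asymptotic}
There are a constant $\eta>0$ and a continuous even function $a_\infty$ such
that, uniformly for $n\ge1$ and $r\in\R$,
\begin{align*}
a_n(r)&=\sinc(r^2-n)+1_\square(n)\,a_\infty(r)
+\mathrm O\big((n^\eta+|r|)^{-\frac12+\epsilon}\big),\\
\widehat a_n(r)&=-1_\square(n)\,a_\infty(r)
+\mathrm O\big((n^\eta+|r|)^{-\frac12+\epsilon}\big).
\end{align*}
We have $a_\infty(r)\ll(1+|r|)^{-\frac12+\epsilon}$, $a_\infty(0)=-1$,
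$a_\infty(\sqrt m)=0$ for integers $m\ge1$, and $\widehat a_\infty=-a_\infty$
in the sense of distributions.
\end{thm}

We prove Theorem \ref{thm:asymptotic} in Subsection \ref{subsec:final}.

\begin{rem}
(a) In particular, $\sup|b_n^+|=1+\mathrm O(n^{-\delta})$, and the factor
$n^{1/4}(1+\log^2n)$ in \eqref{eq:old} may be replaced by $n^\epsilon$. In the
range $r^2\ge n/8$, the estimates for $b_n^+$ in \cite{BBRSS} are finer than
ours. We have not tried to optimize $\eta$.

(b) The function $a_\infty$ violates \eqref{eq:RV}. Fourier-invariant
functions which vanish at the nodes were constructed in a different way by
Bondarenko and Seip \cite{BS}.
\end{rem}

\subsection{Square integrals}
On average the basis functions are much smaller than the pointwise bound
indicates.

\begin{thm}
\label{thm:L2}
For $n\ge2$ we have
\[
\int_0^\infty|b_n^\pm(\sqrt x)|^2\,\dd x\ll(\log n)^A.
\]
\end{thm}

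This too is proved in Subsection \ref{subsec:final}.

\begin{rem}
For $b_n^+$, it is shown in \cite{BBRSS} that the integral lies between
constant multiples of $\log n$ and $n\log^2n$. An average over $n$ leads the
authors to suggest the bound $\mathrm O(\log^2n)$. Theorem \ref{thm:L2}
confirms this up to the value of the exponent; we do not obtain $A=2$.
\end{rem}

\section{Preparatory work}
\label{sec:prep}

\subsection{The theta multiplier}
From now on we fix $\chi\in\{1,-1\}$, let $r\ge0$ and $x=r^2$, and put
\[
f_n(x):=a_n(r)-\chi\,\widehat a_n(r).
\]
We call $n\ge1$ \emph{exceptional} if $\chi=1$ and $n$ is a square.

Let $\Gamma\subset\mathrm{PSL}_2(\Z)$ be generated by $S\tau=-1/\tau$ and
$T^2\tau=\tau+2$, and let $\Gamma_\infty$ be generated by $T^2$. A fundamental
domain is $\calD=\{\tau\in\Hyp:|u|<1,\ |\tau|>1\}$. With
$\theta(\tau)=\sum_{j\in\Z}\e^{\pi\ii j^2\tau}$, the formula
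\[
(F|\gamma)(\tau):=\chi^c\,\frac{\theta(\tau)}{\theta(\gamma\tau)}\,F(\gamma\tau),
\qquad \gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Gamma,
\]
defines a right action. For $c>0$, the classical transformation law reads
\[
\frac{\theta(\gamma\tau)}{\theta(\tau)}
=g(a,c)\Big(\frac{c\tau+d}{\ii}\Big)^{1/2},\qquad
g(a,c):=\frac1{\sqrt c}\sum_{j\bmod c}e\Big(\frac{aj^2}{2c}\Big),
\]
and $|g(a,c)|=1$. The cosets $\gamma\Gamma_\infty\ne\Gamma_\infty$ correspond
to coprime pairs $(a,c)$ of opposite parity with $c>0$, and such a pair
determines $d$ modulo $2c$. We put
\[
\alpha_n(a,c):=\chi^c\,\overline{g(a,c)}\,e\Big(\frac{nd}{2c}\Big),\qquad
K(m,n;c):=\frac1{\sqrt c}\sum_{a\bmod 2c}\alpha_n(a,c)\,e\Big(\frac{ma}{2c}\Big),
\]
where $\alpha_n=0$ for all other pairs. The function $\alpha_n$ has period $2c$
in $a$, and $\alpha_n(-a,c)=\overline{\alpha_n(a,c)}$.

We use the classical Weil--Sali\'e estimates (see \cite{Iw}, \cite{DFI2}, and
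\cite[Ch.~12]{IK}). For odd $l$, the Sali\'e sum
$\mathrm S(m,n;l)=\sum_{j\bmod l}(\frac jl)\,e((mj+n\bar j)/l)$ satisfies
\begin{equation}
\label{eq:saliebound}
|\mathrm S(m,n;l)|\le\sigma_0(l)\,(m,n,l)^{1/2}\,l^{1/2}.
\end{equation}
If $(l,2mn)=1$, then
\begin{equation}
\label{eq:salie}
\mathrm S(m,n;l)=\Big(\frac nl\Big)\sum_{j\bmod l}e\Big(\frac{j^2}l\Big)
\sum_{z^2\equiv mn\ (l)}e\Big(\frac{2z}l\Big).
\end{equation}
Up to a unimodular factor, $\sqrt c\,K(m,n;c)$ is a Sali\'e sum if $c$ is odd,
and a Kloosterman sum modulo $2c$ with the theta multiplier if $c$ is even. In
both cases
\begin{equation}
\label{eq:weil}
K(m,n;c)\ll\sigma_0(c)\,(m,n,c)^{1/2}.
\end{equation}

\subsection{Incomplete sums}
We first sum over $a$ with $c$ fixed. Put
\[
\Theta_x(c):=\sigma_0(c)\sum_{m\in\Z,\ |m-x|\le c}\frac{(m,n,c)^{1/2}}{1+|m-x|}.
\]
Since $(m,n,c)\le(n,c)$, we have, uniformly in $x$,
\begin{equation}
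\label{eq:Theta}
\sum_{c\le C}\Theta_x(c)\ll C\,(nC)^\epsilon.
\end{equation}

\begin{lem}
\label{lem:a-sum}
If the interval $I$ contains at most $2c$ integers, then
\[
\sum_{a\in I}\alpha_n(a,c)\,e\Big(\frac{xa}{2c}\Big)\ll\sqrt c\,\Theta_x(c).
\]
For an arbitrary bounded interval, the same bound holds for the sum multiplied
by $\sin\pi x$.
\end{lem}

\begin{proof}
For the first claim, insert
$\alpha_n(a,c)=\frac1{2\sqrt c}\sum_{m\bmod2c}K(m,n;c)\,e(-\frac{ma}{2c})$, sum
the geometric series, and use \eqref{eq:weil}. Translating $I$ by $2c$
multiplies the sum by $e(x)$. So $e(x)-1$ times the sum is a difference of two
sums of the first kind.
\end{proof}

Next we fix the odd number $q=c-a>0$ and let $c\ge1$ vary. Put
\[
\beta_n(q,c):=\e^{\pi\ii/4}\,\alpha_n(c-q,c)\,e\Big(\frac n{2qc}\Big).
\]
The letter $\nu$ will run over $\frac18+\Z$ if $\chi=1$, and over $\frac58+\Z$
if $\chi=-1$. In particular, $8\nu$ is an odd integer.

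\begin{lem}
\label{lem:c-sum}
There are numbers $t_q(\nu)$, with period $q$ in $\nu$, such that
\begin{equation}
\label{eq:beta}
\beta_n(q,c)=\frac1{\sqrt q}\sum_{\nu\bmod q}t_q(\nu)\,e\Big(-\frac{\nu c}q\Big),
\qquad |t_q(\nu)|\le\sigma_0(q)\,(8\nu,q)^{1/2}.
\end{equation}
Consequently, for every bounded interval $I$,
\begin{equation}
\label{eq:c-sum}
\sum_{c\in I}\beta_n(q,c)\ll\sqrt q\,\sigma_0(q)^2\log2q.
\end{equation}
\end{lem}

\begin{proof}
Let $(q,c)=1$ and $a=c-q$. By reciprocity for Gauss sums
\cite[Theorem 1.2.2]{BEW},
\[
\overline{g(a,c)}=\frac1{\sqrt c}\sum_{j\bmod c}e\Big(\frac{qj^2+cj}{2c}\Big)
=\frac{\e^{\pi\ii/4}}{\sqrt q}\sum_{j\bmod q}e\Big(-\frac{c(2j+1)^2}{8q}\Big).
\]
By the Chinese remainder theorem, this equals $e(-qc/8)(\frac cq)$ times a
unimodular number independent of $c$. Moreover, $dq+1=c(d-b)$ with $d-b$ odd,
so that $e(\frac{nd}{2c}+\frac n{2qc})=(-1)^ne(n\overline{2c}/q)$. Hence
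\[
\beta_n(q,c)=\zeta\,\chi^c\,e\Big(-\frac{qc}8\Big)\Big(\frac cq\Big)
e\Big(\frac{n\overline{2c}}q\Big),
\]
with $|\zeta|=1$ and $\zeta$ independent of $c$. Both sides vanish if
$(q,c)>1$. For each $\nu$ we have $\chi^ce(-qc/8)e(\nu c/q)=e(kc/q)$, where $k$
is an integer with $8k\equiv8\nu\pmod q$. So \eqref{eq:beta} follows from
finite Fourier inversion and \eqref{eq:saliebound}. The sum in \eqref{eq:c-sum}
is then $\ll\sqrt q\sum_{|\nu|\le q/2}|t_q(\nu)/\nu|$, which gives the stated
bound.
\end{proof}

\subsection{Cancellation between different moduli}
The idea of this subsection and the next goes back to Iwaniec \cite{Iw} and
Duke \cite{Du}. The treatment of Sali\'e sums by bilinear forms is due to Duke,
Friedlander, and Iwaniec \cite{DFI1}. We give the details because we need all
$n$, including squares. Two results are quoted.

The first is from \cite{DFI1}. For an integer $h\ne0$ and complex sequences
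$\xi,\xi'$ supported on $(M,2M]$ and $(N,2N]$,
\begin{equation}
\label{eq:DFI}
\sum_{(j,l)=1}\xi_j\,\xi'_l\,e\Big(\frac{h\bar j}l\Big)
\ll\|\xi\|_2\|\xi'\|_2\,(|h|+MN)^{14/29}(M+N)^{1/58+\epsilon}.
\end{equation}

The second is the theorem of Goldfeld and Sarnak \cite{GS}, in the following
form. There is an absolute constant $\mathfrak c$ such that, for \emph{fixed}
$m,n\ge1$,
\begin{equation}
\label{eq:GS}
\lim_{X\to\infty}\frac1{2\sqrt X}\sum_{c\le X}\frac{K(m,n;c)}{\sqrt c}=
\begin{cases}\mathfrak c&\text{if $m$ and $n$ are exceptional},\\
0&\text{otherwise}.\end{cases}
\end{equation}
Indeed, the term of order $\sqrt X$ in their formula comes from the bottom of
the spectrum, that is, from the holomorphic modular forms of weight $\frac12$.
It is proportional to the product of their $m$-th and $n$-th coefficients.
These forms are the multiples of $\theta$ if $\chi=1$, and there are none if
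$\chi=-1$.

\begin{prop}
\label{prop:moduli}
Let $m,n,h\ge1$ be integers with $mn=h^2$. Put $\mathfrak c_n=\mathfrak c$ if
$n$ is exceptional, and $\mathfrak c_n=0$ otherwise. Then, uniformly for
$X\ge1$,
\[
\sum_{c\le X}K(m,n;c)=\mathfrak c_n\int_0^X\cos\frac{2\pi h}t\,\dd t
+\mathrm O\big((X+m+n)^{1-\delta}\big).
\]
\end{prop}

\begin{proof}
Put $Y=X+m+n$, $Z=Y^{1/3000}$, and $Z_1=Y^{1/10}$.

\noindent{\sc Step I}: \emph{Factorization}. By definition,
\[
K(m,n;c)=\frac{\chi^c}c\sum_{a,d}\ \sum_{j\bmod c}
e\Big(\frac{(m-j^2)a+nd}{2c}\Big).
\]
Here $a,d$ run modulo $2c$. If $c$ is even, then $ad\equiv1\pmod{2c}$. If $c$
is odd, then $a,d$ are even and $ad\equiv1\pmod c$. Write $c=kl$, where
$(l,2h)=1$ and every prime factor of $k$ divides $2h$. The Chinese remainder
theorem and \eqref{eq:salie} give
\[
K(m,n;c)=K_k(l)\Big(\frac nl\Big)\sum_{z^2\equiv h^2\ (l)}e\Big(\frac{\bar kz}l\Big),
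\]
where $K_k(l)$ is the above sum for $K(m,n;k)$ with the numerator multiplied
by $\bar l$. It has period $2k$ and modulus at most $\sqrt k$. The substitution
$(a,d)\mapsto(-a,-d)$ shows that it is real and even in $l$.

The roots $z$ correspond to factorizations $l=l_1l_2$ with $(l_1,l_2)=1$, by
$z\equiv-h\pmod{l_1}$ and $z\equiv h\pmod{l_2}$. Since
\[
\frac{\overline{kl_1}}{l_2}\equiv\frac1c-\frac{\bar l}k-\frac{\overline{kl_2}}{l_1}
\pmod1,
\]
the term which belongs to $(k,l_1,l_2)$ is
\begin{equation}
\label{eq:term}
e\Big(\frac hc\Big)\,\psi_k(l_1l_2)\,e\Big(-\frac{2h\overline{kl_2}}{l_1}\Big),
\qquad
\psi_k(l):=K_k(l)\Big(\frac nl\Big)e\Big(-\frac{h\bar l}k\Big).
\end{equation}
We set $\psi_k(l)=0$ if $(l,2h)>1$. Interchanging $l_1$ and $l_2$ replaces $z$
by $-z$, and so conjugates the term. As $(\frac n\cdot)$ is an even character,
the periodic function $\psi_k$ satisfies $\psi_k(-l)=\overline{\psi_k(l)}$.
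Its mean value $\mathfrak m_k$ is therefore real, and
$|\mathfrak m_k|\le\sqrt k$.

For fixed $\sigma>0$ we have $\sum_kk^{-\sigma}\ll h^\epsilon$. Hence the terms
with $k>Z$ or $c\le Y/Z$ contribute $\mathrm O(Y^{1+\epsilon}Z^{-1/3})$, and we
discard them. On the remaining range $e(h/c)$ has variation $\mathrm O(Z)$, and
$l_1,l_2$ are not both $\le Z_1$.

\noindent{\sc Step II}: \emph{The terms with $l_1,l_2>Z_1$}. Fix $k$ and the
classes of $l_1,l_2$ modulo $2k$. Remove $e(h/c)$ by partial summation, and
separate the variables in the condition on $c$ by Perron's formula, at the cost
of a logarithm. Now apply \eqref{eq:DFI} to dyadic ranges of $kl_2$ and $l_1$,
for which $MN\le Y$ and $M+N\ll Y/Z_1$. The total is
$\ll Z^5Y^{1+\epsilon}Z_1^{-1/58}\ll Y^{1-\delta}$.

\noindent{\sc Step III}: \emph{The terms with $l_1\le Z_1$}. Fix $k$ and $l_1$.
Apart from $e(h/c)$, the term \eqref{eq:term} is the product of
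$(\frac n{l_2})$, the indicator of $(l_2,2h)=1$, and a function on the reduced
classes modulo $2kl_1$ which is bounded by $\sqrt k$. We expand the last factor
in Dirichlet characters, and use M\"obius inversion and the P\'olya--Vinogradov
inequality. The sum over any interval is then its length times the mean value,
with error $\mathrm O(Y^{1/2+\epsilon}(kl_1)^2)$. After partial summation,
these errors add up to $\mathrm O(Y^{9/10})$.

The function $\psi_k$ has a period coprime to $l_1$, and $(2h,l_1)=1$. By the
evaluation of Ramanujan sums, the mean value is $\mathfrak m_k\,\mu(l_1)/l_1$,
where $\mu$ is the M\"obius function. We add the conjugate terms with
$l_2\le Z_1$, and complete the sums over $k,l_1$ and the range of integration,
with error $\mathrm O(Y^{1+\epsilon}Z^{-1/3})$. This proves the proposition
with $\mathfrak c_n$ replaced by
\[
2\sum_k\frac{\mathfrak m_k}k\sum_{(l_1,2h)=1}\frac{\mu(l_1)}{l_1^2}.
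\]
This number does not depend on $X$. Letting $X\to\infty$ and comparing with
\eqref{eq:GS}, we find that it equals $\mathfrak c_n$.
\end{proof}

\subsection{Fourier coefficients of automorphic functions}
We use the following convention. If $Y_n$ depends on $n$, then $Y_n^*$ means
$Y_n$ when $n$ is not exceptional. When $n$ is exceptional, it means
$Y_n-Y_{n'}$, where $n'$ is any square in $[n,4n]$.

The group $\Gamma$ acts on $\Hyp\times\R/\pi\Z$ by
$\gamma(\tau,\vartheta)=(\gamma\tau,\vartheta-\arg(c\tau+d))$. We define
$\Phi|\gamma$ for functions on this space with the same factor as before, and
put
\[
g_{a,c}(\tau,\vartheta):=\Big(\frac ac-\frac1{c^2\tau},\ \vartheta-\arg\tau\Big),
\qquad a\in\R,\ c>0.
\]
If $\gamma$ runs over the coset which corresponds to $(a,c)$, then unfolding
and the translation $\tau\mapsto\tau-d/c$ give
\begin{equation}
\label{eq:unfold}
\int_{-1}^1\sum_\gamma(\Phi|\gamma)(\tau,\vartheta)\,\e^{-\pi\ii nu}\dd u
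=\alpha_n(a,c)\int_\R\Phi(g_{a,c}(\tau,\vartheta))
\Big(\frac{c\tau}\ii\Big)^{-1/2}\e^{-\pi\ii nu}\dd u.
\end{equation}
We call $H$ \emph{automorphic} if $H|\gamma=H$ for all $\gamma\in\Gamma$. Its
norm $\|H\|$ is that of $L^2(\calD\times\R/\pi\Z)$ with the measure
$y^{-3/2}\dd u\,\dd y\,\dd\vartheta$. For a real $C^1$ function
$p(t,\vartheta)$ supported in $\frac12\le t\le2$, put
\[
\ell_n^p(H):=\frac12\int_0^\pi\!\!\int_0^\infty\!\!\int_{-1}^1
H(\tau,\vartheta)\,p(ny,\vartheta)\,\e^{-\pi\ii nu}\,
\dd u\,\frac{\dd y}y\,\dd\vartheta.
\]

\begin{prop}
\label{prop:coefficient}
For automorphic $H$, we have $\ell_n^p(H)^*\ll n^{-\delta}\|p\|_{C^1}\|H\|$.
\end{prop}

\begin{proof}
Assume that $\|p\|_{C^1}=1$. We have $\ell_n^p(H)=\langle H,P_n\rangle$, where
$P_n$ is the sum of $(\frac12\sqrt y\,p(ny,\vartheta)\e^{\pi\ii nu})|\gamma$
over $\gamma\in\Gamma_\infty\backslash\Gamma$. So it suffices to show that
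$\|P_n^*\|\ll n^{-\delta}$.

Let $mn=h^2$ with $h\in\Z_{>0}$ and $m\asymp n$. The identity contributes
$\mathrm O(n^{-1/2})$ to $\langle P_m,P_n\rangle=\ell_n^p(P_m)$. Applying
\eqref{eq:unfold} to the other terms, and replacing $\tau$ by $\tau/n$, we get
\[
\langle P_m,P_n\rangle=\sum_{c\ge1}\frac{K(m,n;c)}c\,\Omega\Big(\frac hc\Big)
+\mathrm O(n^{-1/2}),
\]
where
\[
\Omega(s)=\frac14\iiint p(y,\vartheta)\,
p\Big(\frac{s^2y}{|\tau|^2},\vartheta-\arg\tau\Big)
\frac{\e^{-\pi\ii u(1+s^2/|\tau|^2)}}{(\tau/\ii)^{1/2}\,|\tau|\sqrt y}
\,\dd u\,\dd y\,\dd\vartheta.
\]
The integrand vanishes unless $s\ge\frac12$, $y\asymp1$, and $|\tau|\asymp s$.
Hence $|\Omega(s)|+|\Omega'(s)|\ll s^{-1/2}$.

Let $\delta_1$ be the exponent in Proposition \ref{prop:moduli}. By
\eqref{eq:weil}, the terms with $c\le h^{1-\delta_1/2}$ contribute
$\mathrm O(h^{-\delta_1/4+\epsilon})$. To the others we apply that proposition
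and partial summation, with error $\mathrm O(h^{-\delta_1/4})$. The result is
\[
\langle P_m,P_n\rangle=\mathfrak c_n\int_0^\infty\Omega(s)\cos(2\pi s)\frac{\dd s}s
+\mathrm O(n^{-\delta}).
\]
If $n$ is not exceptional, take $m=n$. If it is, the four main terms in
$\|P_n-P_{n'}\|^2$ cancel.
\end{proof}

For a compactly supported function $V$ on $\R\times\R_{>0}$, put
\[
\Lambda_n(V):=n^{-3/4}\sum_{a\in\Z,\ c\ge1}\alpha_n(a,c)\,
V\Big(\frac a{\sqrt n},\frac c{\sqrt n}\Big).
\]
For $Z\ge2$, we call $V$ \emph{$Z$-tame} if $\|V\|_{C^2}\le Z$ and $V$ is
supported in $B_Z:=[-Z,Z]\times[1/Z,Z]$.

\begin{prop}
\label{prop:tame}
If $V$ is $Z$-tame, then $\Lambda_n(V)^*\ll Z^An^{-\delta}$.
\end{prop}

\begin{proof}
Lemma \ref{lem:a-sum} with $x=0$, partial summation, and \eqref{eq:Theta} show
that
\begin{equation}
\label{eq:crude}
\Lambda_n(\tilde V)\ll Z^An^\epsilon\|\tilde V\|_{C^1}
\end{equation}
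whenever $\tilde V$ is supported in a box $B_{Z^A}$. Fix, for the rest of the
paper, a smooth $p_0\ge0$ supported in $[1,2]$ with integral $1$. The map
$(a,c,u)\mapsto g_{a,c}(u+\ii,0)$ is a diffeomorphism onto the set
$\vartheta\ne0$. We may thus define a compactly supported function $\Phi$ by
\[
\Phi(g_{a,c}(u+\ii,0)):=2V(a,c)\Big(\frac{c(u+\ii)}\ii\Big)^{1/2}
\e^{\pi\ii u}p_0(u).
\]
On its support, $|\re\tau|\ll Z^2$, $Z^{-2}\ll\im\tau\ll Z^2$, and
$\arctan\frac12\le-\vartheta\le\frac\pi4$. An orbit of $\Gamma$ meets this set
in $\mathrm O(Z^A)$ points. So $H=\sum_{\gamma\in\Gamma}\Phi|\gamma$ is
automorphic with $\|H\|\ll Z^A$.

Let $|t-1|,|\vartheta|\le\frac14$. At such angles the terms with $c=0$ vanish,
and \eqref{eq:unfold} gives, after rescaling,
\[
\frac12\int_{-1}^1H(u+\ii t/n,\vartheta)\,\e^{-\pi\ii nu}\dd u
=\Lambda_n(V_{t,\vartheta}),
\]
where
\[
V_{t,\vartheta}(a,c):=\frac12\int_\R\Phi(g_{a,c}(u+\ii t,\vartheta))
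\Big(\frac{c(u+\ii t)}\ii\Big)^{-1/2}\e^{-\pi\ii u}\dd u.
\]
By construction, $V_{1,0}=V$. The restriction on the angle confines the last
integral to $|u|\ll1$. Hence $V_{t,\vartheta}$ is supported in a box $B_{Z^A}$,
and by the chain rule
$\|V_{t,\vartheta}-V\|_{C^1}\ll Z^A(|t-1|+|\vartheta|)$.

Choose $p\ge0$ supported within distance $\varrho\le\frac14$ of $(1,0)$, with
$\iint p\,t^{-1}\dd t\,\dd\vartheta=1$ and $\|p\|_{C^1}\ll\varrho^{-3}$. By
\eqref{eq:crude}, $\Lambda_n(V)=\ell_n^p(H)+\mathrm O(\varrho Z^An^\epsilon)$,
and likewise for $n'$. Proposition \ref{prop:coefficient} gives
$\Lambda_n(V)^*\ll Z^A(\varrho^{-3}n^{-\delta}+\varrho n^\epsilon)$. Now take
$\varrho=\frac14n^{-\delta/4}$.
\end{proof}

\section{The reflection formula and its consequences}
\label{sec:reflection}

\subsection{The boundary value problem on the fundamental domain}
Fix $x\ge0$, and put
\[
\phi(\tau):=\e^{\pi\ii x\tau},\qquad
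F(\tau):=\sum_{n\ge0}f_n(x)\,\e^{\pi\ii n\tau}.
\]
Applying \eqref{eq:RV} to a complex Gaussian and to its Fourier transform, we
obtain, as in \cite{RV},
\begin{equation}
\label{eq:FE}
F|T^2=F,\qquad F-F|S=\phi-\phi|S.
\end{equation}
On $\calD$, this is a problem with periodic conditions on the vertical sides
and given data on the upper unit semicircle $\Te_+$. As in \cite{HM}, we
transfer it to a half-plane by the modular function $\lambda$.

\begin{lem}
\label{lem:domain}
Uniformly for $\tau\in\calD$ and $x\ge0$,
\[
|F(\tau)|+|\phi(\tau)|\ll\big(1+x\min\{y,1\}\big)^{-1}.
\]
\end{lem}

\begin{proof}
The claim for $\phi$ is clear. The function $w=1-2\lambda(\tau)$ maps
$\calD\cup\Te_+\cup S\calD$ conformally onto the plane slit along
$(-\infty,-1]$ and $[1,\infty)$. It sends $\calD$ into $\re w>0$, the cusp
$\ii\infty$ to $1$, and $S$ to $w\mapsto-w$. Put $L(w)=\log(2+|w|)$. By the
classical expansions at the cusps $\pm1$, we have, for $w$ bounded away from
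$-1$,
\begin{equation}
\label{eq:cusp}
\min\{y,1\}\asymp L(w)^{-1},\qquad
|\theta(\tau)|\asymp(1+|w|)^{-1/4}L(w)^{1/2}.
\end{equation}
Regard $F_0=F/\theta$ and $\phi_0=\phi/\theta$ as functions of $w$. By
periodicity, $F_0$ is holomorphic across $[1,\infty)$, with $F_0(1)=f_0(x)$.
By \eqref{eq:FE},
\[
F_0(w)-\chi F_0(-w)=\phi_0(w)-\chi\phi_0(-w)=:\psi(w).
\]
Let $\mathscr C$ be the contour $\re v=-\frac12-|\im v|$. Consider the function
equal to $F_0(w)$ to the right of $\mathscr C$ and to $\chi F_0(-w)$ to the
left. Its jump is $\psi$. By \eqref{eq:cusp} and the polynomial bound in
Theorem \ref{thm:RV}, it is $\mathrm O(|w|^{1/2})$ at infinity. Cauchy's
formula therefore gives, with the appropriate orientation,
\[
F_0(w)=f_0(x)+\frac{w-1}{2\pi\ii}\int_{\mathscr C}
\frac{\psi(v)\,\dd v}{(v-w)(v-1)},\qquad\re w>0.
\]
Put $M(v)=L(v)^{1/2}/(L(v)+x)$. On $\mathscr C$ we have
$\psi(v)\ll|v|^{1/4}M(v)$ and $|v-w|\gg|v|+|w|$. Also,
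$M(v)\ll M(w)\max\{t,1/t\}^{1/8}$ with $t=(1+|v|)/(1+|w|)$, and
$f_0(x)\ll M(1)$. It follows that $F_0(w)\ll(1+|w|)^{1/4}M(w)$. By
\eqref{eq:cusp}, this is the claim.
\end{proof}

\subsection{Extension by reflections}
We call the images of $\Te_+$ under $\Gamma$ \emph{mirrors}. The extension
algorithm of \cite{HM} moves a point $\tau$ into $\calD$, and picks up a
contribution from each mirror which separates $\tau$ from $\ii\infty$. A
related iteration appears in \cite{RV} and \cite{BRS}. We need the outcome as
a sum over the group.

Let $\kappa$ be the indicator of the strip $|\re\tau|<1$, with
$\kappa(\infty)=0$. Let $H_x$ be the automorphic function, independent of
$\vartheta$, which equals $F-\phi$ on $\calD$. The width of $\calD$ at height
$y$ is $\mathrm O(\min\{y^2,1\})$, so Lemma \ref{lem:domain} gives
\begin{equation}
\label{eq:Hnorm}
\|H_x\|\ll(1+x)^{-3/4}.
\end{equation}

\begin{prop}
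\label{prop:reflection}
Off the images of $\partial\calD$ under $\Gamma$, we have
\[
F(\tau)=H_x(\tau)+\sum_{\gamma\in\Gamma}
\big(\kappa(\gamma\tau)-\kappa(\gamma\infty)\big)(\phi|\gamma)(\tau),
\]
and the sum is locally finite.
\end{prop}

\begin{proof}
Let $\kappa_0$ be the indicator of the unit disk, and let $G$ be the above sum
with $\kappa_0$ in place of $\kappa$. A term of $G$ is nonzero only if the
mirror $\gamma^{-1}\Te_+$ separates $\tau$ from $\ii\infty$. Thus the sum is
locally finite and vanishes on $\calD$. Clearly $G|T^2=G$. Moreover,
\[
G-G|S=\sum_{\gamma\in\Gamma}
\big(\kappa_0(\gamma0)-\kappa_0(\gamma\infty)\big)\,\phi|\gamma=\phi-\phi|S,
\]
because the imaginary axis crosses only the mirror $\Te_+$, whose stabilizer is
$\{1,S\}$. By \eqref{eq:FE}, $F-G$ is automorphic, and it equals $F$ on
$\calD$. Finally, $\kappa-\kappa_0$ vanishes on $\R\cup\{\infty\}$, and is the
indicator of $\calD$ on $\Hyp\setminus\partial\calD$.
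\end{proof}

\subsection{A formula for the basis functions}
For $q,c>0$, put
\begin{equation}
\label{eq:U}
U_n(q,c):=\iint\limits_{\re(-1/\tau)>qc}np_0(ny)
\Big(\frac{c\tau}\ii\Big)^{-1/2}
\exp\Big(-\pi\ii x\Big(\frac qc+\frac1{c^2\tau}\Big)-\pi\ii n\tau\Big)
\dd u\,\dd y.
\end{equation}
The domain is the disk with diameter $[-1/(qc),0]$, where
$\im(-1/(c^2\tau))\ge q^2y$. As $1\le ny\le2$, it follows that
\begin{equation}
\label{eq:Utrivial}
U_n(q,c)\ll\e^{-\pi xq^2/n},\qquad U_n(q,c)=0\quad\text{if }2qc\ge n.
\end{equation}
In all sums below, $q$ runs over the positive odd integers and $c$ over the
positive integers. Put
\[
\Sigma_n(x):=\sin(\pi x)\sum_{q,c}\alpha_n(c-q,c)\,U_n(q,c).
\]

\begin{prop}
\label{prop:formula}
With $p(t,\vartheta)=\pi^{-1}t\,\e^{\pi t}p_0(t)$, we have for $n\ge1$
\[
f_n(x)=\sinc(x-n)+\ell_n^p(H_x)+2\im\Sigma_n(x)+\mathrm O\Big(\frac1{n+x}\Big).
\]
\end{prop}

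\begin{proof}
We insert Proposition \ref{prop:reflection} in
$f_n(x)=\frac12\int_{-1}^1F(\tau)\e^{-\pi\ii n\tau}\dd u$, and average over
$y$ with the weight $np_0(ny)$. The function $H_x$ gives $\ell_n^p(H_x)$. The
terms with $\gamma\in\Gamma_\infty$ give
\[
\sinc(x-n)\int_1^2p_0(t)\,\e^{\pi(1-x/n)t}\dd t
=\sinc(x-n)+\mathrm O\Big(\frac1{n+x}\Big).
\]
We unfold the other cosets by \eqref{eq:unfold}, and write
$\kappa=1_{\re<1}-1_{\re\le-1}$. In the two resulting sums we put $a=c-q$ and
$a=-c-q$, where for the moment $q$ is odd and of either sign. Since $\alpha_n$
has period $2c$, their total at height $y$ is
\[
\ii\sin(\pi x)\sum_{q,c}\alpha_n(c-q,c)\int_\R\big(1_{\re z<0}-1_{q>0}\big)
\Big(\frac{c\tau}\ii\Big)^{-1/2}\e^{\pi\ii xz-\pi\ii n\tau}\dd u,
\qquad z=-\frac qc-\frac1{c^2\tau}.
\]
Only finitely many terms are nonzero. After averaging, those with $q>0$ give
$-\ii\Sigma_n(x)$. The substitution $\tau\mapsto-\bar\tau$ shows that those
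with $q<0$ give the complex conjugate.
\end{proof}

\section{Estimation of the sum over the reflections}
\label{sec:mirrors}

\subsection{The terms with large $q$}
Let $\eta>0$ be a small constant, to be fixed in Section \ref{sec:proofs}.
Implied constants may depend on it, but the exponents $A$ and $\delta$ do not.
Let $n$ be large, let $n^{\eta/2}\le\Delta\le n^\eta$, and put
$R=\sqrt n/\Delta$. Fix a smooth nonincreasing function $\upsilon$ which equals
$1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. We write
$\Sigma_n=\Sigma_n'+\Sigma_n''$, where the two sums carry the weights
$\upsilon(q/R)$ and $1-\upsilon(q/R)$, respectively.

\begin{lem}
\label{lem:large}
If $x>\Delta^3$, then $\Sigma_n''(x)\ll1/x$. If $x\le\Delta^3$, then
\[
\Sigma_n''(x)=\sin(\pi x)\,\Lambda_n(V)+\mathrm O(n^\epsilon\Delta^{-2}),
\]
where $V$ is $\Delta^A$-tame and depends only on $x$ and $\Delta$.
\end{lem}

\begin{proof}
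For $x>\Delta^3$, \eqref{eq:Utrivial} gives
$\Sigma_n''\ll n^2\exp(-\pi x^{1/3})\ll1/x$.

Let $x\le\Delta^3$, and consider first the part of $\Sigma_n''$ with the extra
weight $\upsilon(\Delta^4c/R)$. Fix $c$, and fix $\tau$ in \eqref{eq:U}. Then
$q$ runs over the interval $R<q<\re(-1/\tau)/c$, with a monotone weight and the
phase $e(-xq/(2c))$. So Lemma \ref{lem:a-sum} applies. The interval is empty
unless $|\tau|\le1/(Rc)$. By \eqref{eq:Theta}, this part is
\[
\ll\sum_{c\le2R/\Delta^4}\sqrt c\,\Theta_x(c)\int_0^{1/(Rc)}\frac{\dd u}{\sqrt{cu}}
\ll\sum_{c\le2R/\Delta^4}\frac{\Theta_x(c)}{\sqrt{Rc}}\ll n^\epsilon\Delta^{-2}.
\]
Since $U_n(q,c)=n^{-3/4}U_1(q/\sqrt n,c/\sqrt n)$, the rest equals
$\sin(\pi x)\Lambda_n(V)$, where
\[
V(c-q,c):=\big(1-\upsilon(\Delta q)\big)\big(1-\upsilon(\Delta^5c)\big)\,U_1(q,c).
\]
On the support of $V$ we have $q\ge\Delta^{-1}$, $c\ge\Delta^{-5}$, and
$qc\le\frac12$. In the integral for $U_1$, the substitution $\tau=\tau_1/(qc)$
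makes the domain independent of $q$ and $c$. The exponential is bounded on the
support of $p_0(y)$. Differentiating under the integral sign, we get
$\|V\|_{C^2}\le\Delta^A$.
\end{proof}

\subsection{The terms with small $q$}
The remaining sum satisfies both of the bounds we need.

\begin{prop}
\label{prop:small}
We have
\[
\Sigma_n'(x)\ll n^\epsilon(\Delta^2+x)^{-1/4},\qquad
\int_0^\infty|\Sigma_n'(x)|^2\dd x\ll(\log n)^A.
\]
\end{prop}

The proof uses a transformation formula for an exponential sum. For $q=1$, a
sum of this type occurs in \cite{BBRSS}.

\begin{lem}
\label{lem:dual}
Let $q\le C\le\sqrt n$ and $0<v\le\sqrt n/q$. Put $M=q^2v^2/(2C^2)$ and
\[
J_q(v):=\sum_{c>C}\frac{\beta_n(q,c)}{\sqrt c}\,e\Big(-\frac{qv^2}{2c}\Big).
\]
Then
\[
J_q(v)=\e^{-\pi\ii/4}\sum_{0<\nu<M}\frac{t_q(\nu)}{\sqrt{2\nu}}\,
e(-v\sqrt{2\nu})+\mathrm O\big(\sigma_0(q)^2\log n\big).
\]
\end{lem}

\begin{proof}
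The series converges by \eqref{eq:c-sum}. Insert \eqref{eq:beta}, and apply van
der Corput's truncated Poisson formula \cite[Lemma 4.10]{Ti} to each class
$\nu$ modulo $q$. The formula keeps the frequencies within $\frac12$ of the
range of the derivative of the phase, with error
$\mathrm O(C^{-1/2}\log n)$. As $q\le C$, we obtain
\[
J_q(v)=\sum_{-q/2<\nu<M+q/2}t_q(\nu)I(\nu)+\mathrm O\big(\sigma_0(q)^2\log n\big),
\]
where
\[
I(\nu)=\int_C^\infty e\Big(-\frac{\nu c}q-\frac{qv^2}{2c}\Big)\frac{\dd c}{\sqrt{qc}}.
\]
For $\nu<0$, the first derivative test gives $I(\nu)\ll1/|\nu|$. For $\nu>0$,
use the variables $z_\pm=\sqrt{\nu c/q}\pm v\sqrt{q/(2c)}$, for which
$\dd z_++\dd z_-=\sqrt{\nu/(qc)}\,\dd c$. They give
\[
I(\nu)=\frac1{\sqrt\nu}\sum_\pm e(\pm v\sqrt{2\nu})
\int_{\sqrt{C/q}\,(\sqrt\nu\pm\sqrt M)}^\infty e(-z^2)\,\dd z.
\]
Hence
\[
I(\nu)=1_{\nu<M}\,\frac{\e^{-\pi\ii/4}}{\sqrt{2\nu}}\,e(-v\sqrt{2\nu})
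+\mathrm O\Big(\frac{\nu^{-1/2}}{1+|\sqrt\nu-\sqrt M|}\Big).
\]
To sum the errors, write $8|\nu|=kj$ with $k=(8\nu,q)$. By \eqref{eq:beta},
each divisor $k$ of $q$ contributes at most a constant times
\[
\sigma_0(q)\sum_{j\ll n}
\Big(\frac1j+\frac{j^{-1/2}}{1+|\sqrt j-\sqrt{8M/k}|}\Big)
\ll\sigma_0(q)\log n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:small}]
We have $\Sigma_n'(0)=0$, and \eqref{eq:Utrivial} gives $\Sigma_n'(x)\ll1/x$
for $x\ge n^2$. So let $0<x<n^2$, and put
\[
s=\sqrt n/q,\qquad Q=\sqrt n/r,\qquad Q'=\min\{Q,2R\}.
\]

\noindent{\sc Step I}: \emph{Removal of the cutoff}. In \eqref{eq:U}, deform
each horizontal chord of the disk into the arc above it. The arc is
parametrized by $\tau=-1/(c(q+\ii ct))$ with $t>0$. Putting
$\omega(t)=\int_0^tp_0$ and $\zeta=1/t+\ii c/q$, we find that
$\alpha_n(c-q,c)U_n(q,c)=\beta_n(q,c)W(q,c)$, where
\[
W(q,c)=q^{-3/2}\int_0^\infty\omega\big(s^2\re(1/\zeta)\big)\,
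\zeta^{-3/2}\,\e^{\pi s^2/\zeta}\,t^{-3/2}\e^{-\pi xt}\,\dd t.
\]
Let $W_\infty$ be the same integral with $\omega$ replaced by $1$.

For fixed $t$, consider
$(1-\omega(s^2\re(1/\zeta)))\,\zeta^{-3/2}\e^{\pi s^2/\zeta}$ as a function of
$\im\zeta$. On its support, $s^2/|\zeta|^2\le2t$ and $1/|\zeta|\le t$, and the
exponential is bounded. Its derivative is therefore
$\mathrm O(t|\zeta|^{-3/2})$, and its total variation is
$\mathrm O(t^{5/4}s^{-1/2})$. By \eqref{eq:c-sum} and partial summation,
\[
\sum_c\beta_n(q,c)(W_\infty-W)\ll\frac{n^\epsilon}{q\sqrt s}
\int_0^\infty t^{-1/4}\e^{-\pi xt}\dd t\ll n^{\epsilon-1/4}q^{-1/2}x^{-3/4}.
\]
Taking the factor $\sin\pi x$ into account, we see that replacing $W$ by
$W_\infty$ changes $\Sigma_n'$ by
$\mathrm O(n^\epsilon\Delta^{-1/2}(1+x)^{-3/4})$. This is admissible for both
assertions.

\noindent{\sc Step II}: \emph{Evaluation of $W_\infty$}. Substitute
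$\xi^2=1+\ii ct/q$, and rotate the contour to the real axis. This gives
\[
W_\infty=\frac{-2\ii}{c\sqrt q}\int_1^\infty
\exp\Big(\frac{\pi\ii q}c\Big(r^2\xi^2+\frac{s^2}{\xi^2}-r^2-s^2\Big)\Big)
\frac{\dd\xi}{\xi^2}.
\]
The variables $z_\pm=r\xi\pm s/\xi$ satisfy
$\dd z_--\dd z_+=2s\,\xi^{-2}\dd\xi$, and so
\[
W_\infty=\frac{-\ii}{\sqrt{nc}}
\Big(\calE\big((r-s)\sqrt{q/c}\big)-\calE\big((r+s)\sqrt{q/c}\big)\Big),
\qquad \calE(w):=\int_w^\infty\e^{\pi\ii(z^2-w^2)}\dd z.
\]
When $s>r$, that is, when $q<Q$, we use the identity
$\calE(-w)=\e^{\pi\ii/4-\pi\ii w^2}-\calE(w)$. The sum then splits into terms
where $\calE$ has a nonnegative argument, and a unimodular multiple of
\begin{equation}
\label{eq:Xi}
\Xi(x):=\frac{\sin\pi x}{\sqrt n}\sum_{q<Q}\upsilon\Big(\frac qR\Big)
\sum_c\frac{\beta_n(q,c)}{\sqrt c}\,e\Big(-\frac{q(s-r)^2}{2c}\Big).
\end{equation}

\noindent{\sc Step III}: \emph{The terms with $\calE$}. For $w\ge0$, rotating
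the contour by $\pi/4$ shows that $(w\calE(w))'\ll(1+w)^{-3}$. So for $v\ge0$,
the function $c^{-1/2}\calE(v\sqrt{q/c})$ tends to $0$ at infinity and has
variation $\mathrm O(\min\{1,1/(v\sqrt q)\})$ on $[1,\infty)$. By
\eqref{eq:c-sum}, these terms contribute
\[
\ll\frac{\log n}{\sqrt n}\sum_{q\le2R}\sigma_0(q)^2
\min\Big\{\sqrt q,\frac1{|r-s|}\Big\}.
\]
We claim that the sum over $q$ is $\ll Q'(\log n)^A$. For $q\le Q/2$, we have
$|r-s|\ge s/2\gg1$. Terms with $q\ge2Q$ occur only if $Q'=Q$, and then
$|r-s|\ge r/2$ and $R/r\le Q$. Terms with $Q/2<q<2Q$ occur only if
$\frac12<Q\le4R$, so that $r\ge\Delta/4$. For them $|r-s|\gg r|q-Q|/Q$, and
their sum is $\ll Q^\epsilon(\sqrt Q+Q/r)\ll Q'$. This proves the claim.

The contribution is thus $\ll(\log n)^A(\Delta^2+x)^{-1/2}$. On $0<x<n^2$, this
is again admissible for both assertions.

\noindent{\sc Step IV}: \emph{The pointwise bound for $\Xi$}. We may assume
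that $Q>1$. By the definition of $\beta_n$,
\[
\beta_n(q,c)\,e\Big(-\frac{q(s-r)^2}{2c}\Big)=\e^{\pi\ii/4}\,
e\Big(\frac{\sqrt{nx}}c\Big)\,\alpha_n(c-q,c)\,e\Big(-\frac{xq}{2c}\Big).
\]
Let $Q'\le C\le\sqrt n$. For $c\le C$, we sum first over $q$ in \eqref{eq:Xi},
using Lemma \ref{lem:a-sum}. For $c>C$, we sum first over $c$. This gives
\begin{equation}
\label{eq:split}
\Xi(x)\ll\frac1{\sqrt n}\sum_{c\le C}\Theta_x(c)
+\frac1{\sqrt n}\sum_{q<Q'}|J_q(s-r)|.
\end{equation}
In Lemma \ref{lem:dual} we have $M\le n/(2C^2)$, so
$J_q\ll n^\epsilon\sqrt n/C$. With \eqref{eq:Theta} and $C=(Q'\sqrt n)^{1/2}$,
we get
\[
\Xi(x)\ll n^\epsilon\Big(\frac C{\sqrt n}+\frac{Q'}C\Big)
\ll n^\epsilon(\Delta^2+x)^{-1/4}.
\]

\noindent{\sc Step V}: \emph{The square integral of $\Xi$}. By Step IV, the
range $x\le\Delta^{1/2}$ contributes $\mathrm O(1)$. Also, $\Xi(x)=0$ for
$x\ge n$. It remains to bound the norm of $\Xi$ in $L^2(X,2X)$ by $(\log n)^A$
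when $\Delta^{1/2}\le X\le n$. We use \eqref{eq:split} with $C=\sqrt{n/X}$.

By the Cauchy--Schwarz inequality,
\[
\int_X^{2X}\Theta_x(c)^2\dd x
\ll\sigma_0(c)^2\log^2n\sum_{|m|\le3n}\frac{X\,(m,n,c)}{X+|m|}
\ll\sigma_0(c)^3\big((n,c)+X\big)\log^3n,
\]
where $(n,c)$ comes from $m=0$. So the first term of \eqref{eq:split} has norm
\[
\ll n^{-1/2}C\big(n^\epsilon+\sqrt X(\log n)^A\big)\ll(\log n)^A.
\]

In the second term we have $M\le X/2$, but $M$ depends on $r$. The frequencies
$\sqrt{2\nu}$ with $0<\nu<X/2$ are $X^{-1/2}$-separated. For any set $I$ of
such $\nu$, the mean value theorem of Montgomery and Vaughan \cite{MV} gives
\[
\int_{\sqrt X}^{\sqrt{2X}}\Big|\sum_{\nu\in I}\frac{t_q(\nu)}{\sqrt\nu}\,
e\big((r-s)\sqrt{2\nu}\big)\Big|^2\dd r
\ll\sqrt X\sum_{\nu\in I}\frac{|t_q(\nu)|^2}\nu.
\]
Every range $0<\nu<M$ is a union of $\mathrm O(\log n)$ dyadic blocks of
consecutive indices, and each $\nu$ lies in $\mathrm O(\log n)$ blocks. Hence
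the same bound holds for the maximum over $M$, with an extra factor $\log^2n$.
Since $\dd x=2r\,\dd r$, Lemma \ref{lem:dual} and \eqref{eq:beta} yield
\[
\int_X^{2X}1_{q<Q}\,|J_q(s-r)|^2\dd x\ll X\sigma_0(q)^4\log^3n.
\]
We sum the norms over $q\le C$. The second term of \eqref{eq:split} thus has
norm $\ll n^{-1/2}C\sqrt X(\log n)^A=(\log n)^A$.
\end{proof}

\section{The asymptotic formula and the square integrals}
\label{sec:proofs}

\subsection{Proofs of the main theorems}
\label{subsec:final}
Put $\rho_n(x):=f_n(x)-\sinc(x-n)$. For each fixed $n$ we have
$\rho_n(x)\ll1/(1+x)$, so only large $n$ need attention. Take $\Delta=n^\eta$.
If $n$ is exceptional, we use the same $\Delta$, and hence the same $V$, for
$n'$.

We now fix $\eta$ so small that Propositions \ref{prop:coefficient} and
\ref{prop:tame}, together with \eqref{eq:Hnorm}, give
\[
\ell_n^p(H_x)^*\ll\Delta^{-2}(1+x)^{-3/4},\qquad\Lambda_n(V)^*\ll\Delta^{-2},
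\]
for the function $V$ of Lemma \ref{lem:large}. That lemma and Proposition
\ref{prop:formula} then show that
\[
\rho_n(x)^*\ll|\Sigma_n'(x)^*|+\frac{n^\epsilon}{\Delta^2}\,1_{x\le\Delta^3}
+\frac1x\,1_{x>\Delta^3}+\frac{\Delta^{-2}}{(1+x)^{3/4}}+\frac1{n+x}.
\]
By Proposition \ref{prop:small},
\begin{equation}
\label{eq:final}
\rho_n(r^2)^*\ll(n^\eta+r)^{-\frac12+\epsilon},\qquad
\|\rho_n^*\|_{L^2(0,\infty)}\ll(\log n)^A.
\end{equation}

\begin{proof}[Proof of Theorems \ref{thm:asymptotic} and \ref{thm:bounded}]
If $n$ is not exceptional, then \eqref{eq:final} is a bound for $\rho_n$
itself. Let $\chi=1$ and let $n$ be a square. Applying \eqref{eq:final} along
the sequence $n,4n,16n,\dots$, we see that $\rho_{4^jn}(r^2)$ converges
uniformly. As $n'$ may be any square in $[n,4n]$, the limit does not depend on
$n$. We call it $2a_\infty(r)$, and extend it evenly. Summing the differences
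gives
\[
\rho_n(r^2)-2a_\infty(r)\ll\sum_{j\ge0}(4^{j\eta}n^\eta+r)^{-\frac12+\epsilon}
\ll(n^\eta+r)^{-\frac12+2\epsilon}.
\]
Adding and subtracting the formulas for $\chi=\pm1$, we obtain the asymptotics
of $a_n$ and $\widehat a_n$.

The function $a_\infty$ is continuous, and its decay follows from the last
display with one fixed $n$. In particular, it is bounded, which proves Theorem
\ref{thm:bounded}. Its values at $0$ and $\sqrt m$ follow from Theorem
\ref{thm:RV} by letting $n\to\infty$ along the squares. Finally, along the
squares $b_n^-\to2a_\infty$ pointwise and boundedly, and hence in the sense of
tempered distributions. Since $\widehat{b_n^-}=-b_n^-$, we get
$\widehat a_\infty=-a_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L2}]
The function $\sinc(x-n)$ has norm at most $1$ in $L^2(0,\infty)$. If $n$ is
not exceptional, the theorem thus follows from \eqref{eq:final}. An exceptional
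$n$ is reached from $1$ by a chain of $\mathrm O(\log n)$ squares with
consecutive ratios in $[1,4]$. We apply \eqref{eq:final} to each link, and use
the triangle inequality.
\end{proof}

\end{document}
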